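# Sets with no $k$ elements multiplying to a square: the exact answer for large odd $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_k(N)$ be the largest size of a subset of $\{1,\dots,N\}$ in which no $k$ distinct elements multiply to a square. We prove that for every sufficiently large odd $k$ and every $N\ge 2k$, the extremal sets are level sets of completely multiplicative $\pm1$-valued functions. Consequently $F_k(N)=(1-c_*+o(1))N$ for each such $k$, where $c_*=0.1715\ldots$ is the Hall–Montgomery constant. This proves a conjecture of Tao in a stronger form. It also settles the asymptotic problem of Erdős, Sárközy and Sós for all but finitely many $k$.

## 1. Introduction

A set $A\subseteq[N]=\{1,\dots,N\}$ has *property $P_k$* if no product of $k$ distinct elements of $A$ is a square. Let $F_k(N)$ be the largest size of such a set.

### Previous results

Erdős, Sárközy and Sós [ESS] found the asymptotics of $F_k(N)$ for $k\le3$ and for all even $k$. In particular, $F_3(N)\sim N$, and $F_k(N)\asymp N/\log N$ for even $k\ge4$. They left open the case of odd $k\ge5$ (see Erdős Problem #121).

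Call a completely multiplicative $f:\mathbb N\to\{\pm1\}$ a *sign function*, and put
$$A_f=\{n\le N:f(n)=-1\},\qquad F(N)=\max_f|A_f|.$$
Each $A_f$ has property $P_k$ for every odd $k$, so $F_k(N)\ge F(N)$. Granville and Soundararajan [GS] proved that
$$F(N)=(1-c_*+o(1))N,\qquad c_*=1-\log(1+\sqrt e)+2\int_1^{\sqrt e}\frac{\log t}{t+1}\,dt=0.1715\ldots \tag{1}$$

Tao [T] proved that $c_k:=\liminf_{N\to\infty}(1-F_k(N)/N)$ is positive for every odd $k\ge5$. Thus $0<c_k\le c_*$. In announcing that paper he conjectured that **$c_k\to c_*$ as $k\to\infty$ through odd values**, and, more tentatively, that $c_k=c_*$ for all odd $k\ge5$.

These are the best results I know of. In particular, I know of no odd $k\ge5$ for which $F_k(N)/N$ was known to converge. The literature is cited from memory, without a search.

### New results

**Theorem 1.** There are absolute constants $k_0,C$ with the following property. Let $k\ge k_0$ be odd, let $N\ge2k$, and let $A\subseteq[N]$ have property $P_k$. Then some sign function $f$ satisfies
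$$|A\,\triangle\,A_f|\le C\,\bigl(F(N)-|A|\bigr).$$
In particular,
$$F_k(N)=F(N),$$
and every extremal set has the form $A_f$.

By (1), $c_k=c_*$ for all odd $k\ge k_0$. This proves Tao's first conjecture, and his second for all but finitely many $k$. The constant $k_0$ is very large, and the cases $5\le k<k_0$ are not settled here.

We also obtain a structure theorem at all densities.

**Theorem 2.** For each $\varepsilon\in(0,1)$ there is $k_1(\varepsilon)$ with the following property. If $k\ge k_1$ is odd, $N\ge2k/\varepsilon$, and $A\subseteq[N]$ has property $P_k$, then $|A\setminus A_f|\le\varepsilon N$ for some sign function $f$.

### Method and credit

In his solution of Erdős Problem #786, Li [L] discards some exceptional primes and writes other primes as short words in the elements of $A$. His key device is to exchange the smooth part of an integer. The factorization into smooth and rough parts is canonical, so missing integers are not weighted by their number of divisors.

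We follow this scheme. The smooth-part device drives Proposition 10, and a variant that splits off the largest prime is used in Lemmas 4 and 7. Li's words have length $O(\log^2N)$, and his sets have density very close to $1$, so two further steps are needed.

* Section 4 produces words of *bounded* length modulo squares, at any positive density.
* Section 5 turns an exceptional set of density $\delta$ into one of density $O(\delta^2)$. This makes the result exact.

Lemma 9 adapts Tao's complete-graph construction from [T]. I also borrow Ruzsa's covering argument, the Hoffmann-Jørgensen method of amplifying tail bounds, and ideas from linearity testing (local homomorphisms and random subcubes).

## 2. Preliminaries

The letters $p,q$ denote primes unless stated otherwise. Write $P(n)$ for the largest prime factor of $n$, $\tau(n)$ for its number of divisors, and $\kappa(n)$ for the squarefree integer such that $n/\kappa(n)$ is a square. For a set $\mathcal P$ of primes up to $N$, put
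$$h(\mathcal P)=\sum_{p\in\mathcal P}\frac1p,\qquad W(\mathcal P)=\{n\le N:\kappa(n)\text{ has a prime factor in }\mathcal P\}.$$

We use the estimates of Chebyshev and Mertens freely. In particular, for $y>1$ there are $O(x/\log y)$ primes in $(y,x]$. We also use three published results.

* **Smooth numbers** [Te, Ch. III.5]. For $x\ge2$ and $v\ge1$, the number of $2\le n\le x$ with $P(n)\le x^{1/v}$ is $O(xe^{-v/2})$, and hence $O(x/v)$.
* **Even products** [ESS]. We have $F_4(N)=o(N)$ and $F_6(N)=o(N)$.
* **The BK inequality** [BK]. Let $X$ be a random subset of a finite set, with elements included independently, and let $\mathcal U$ be a family closed under taking supersets. Then $X$ contains $r$ pairwise disjoint members of $\mathcal U$ with probability at most $\mathbb P(X\in\mathcal U)^r$.

### Word norms

For a set $S$ of positive integers, let $\|n\|_S$ be the least $j\ge0$ such that $n$ equals a product of $j$ elements of $S$ modulo rational squares. If there is no such $j$, put $\|n\|_S=\infty$. This *word norm* depends only on $\kappa(n)$, and it does not increase when $S$ is enlarged. It satisfies
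$$\|mn\|\le\|m\|+\|n\|,\qquad \|m\|\le\|mn\|+\|n\|.$$
Given a word norm, define
$$Z(n)=\max_{d\mid\kappa(n)}\|d\|.$$

**Lemma 3.** Let $t\ge0$. Suppose $d$ is squarefree, all its prime factors have norm at most $K$, and $\|d\|>r(t+K)$. Then $d$ has $r$ pairwise coprime divisors, each of norm greater than $t$.

*Proof.* Multiply prime factors of $d$ together until the norm first exceeds $t$. The resulting divisor has norm at most $t+K$, so its cofactor has norm greater than $(r-1)(t+K)$. Repeat with the cofactor. ∎

### A random model

Let $\mathcal S$ be the set of divisors of $\prod_{p\le N}p$. Let $\mu$ be the probability measure on $\mathcal S$ that includes each prime independently with probability $1/(p+1)$. Then
$$\mu(m)=\frac1m\prod_{p\le N}\frac p{p+1}\asymp\frac1{m\log N}. \tag{2}$$

Throughout, $M$ is a random element of $\mathcal S$ that includes each prime independently with probability $2/(p+1)$. The divisors of $M$ form a group under multiplication modulo squares, and a uniformly random divisor of $M$ has law $\mu$. Thus, if $\rho_{\mathcal X}(M)$ is the proportion of divisors of $M$ lying in $\mathcal X\subseteq\mathcal S$, then
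$$\mathbb E\,\rho_{\mathcal X}(M)=\mu(\mathcal X). \tag{3}$$
Call $\mathcal U\subseteq\mathcal S$ *increasing* if it is closed under taking multiples within $\mathcal S$. For such a set,
$$\mu(\mathcal U)\le\mathbb P(M\in\mathcal U). \tag{4}$$

**Lemma 4.** Let $\mathcal U$ be increasing, $r\ge1$, and $1\le x\le N$. The number of $n\le x$ for which $\kappa(n)$ has $r+1$ pairwise coprime divisors in $\mathcal U$ is $O(x\,\mu(\mathcal U)^{r/2})$. The implied constant is absolute.

*Proof.* We may assume $0<\mu(\mathcal U)<1$. Then $1\notin\mathcal U$, so only $n\ge2$ are counted, and we may assume $x\ge2$. Let $\mathcal V$ be the increasing set of members of $\mathcal S$ with $r$ pairwise coprime divisors in $\mathcal U$. The BK inequality gives $\mu(\mathcal V)\le\mu(\mathcal U)^r$.

Write a counted integer as $n=psb^2$, with $p=P(n)$ and $s=\kappa(n/p)$. At most one of the $r+1$ divisors is divisible by $p$, and the others divide $s$. So $s\in\mathcal V$. For $v\ge1$, separating the integers with $p\le x^{1/v}$ bounds the count by
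$$\ll\frac xv+\frac{vx}{\log x}\sum_{s\in\mathcal V,\ s\le x}\frac1s\sum_{b\ge1}\frac1{b^2}.$$
For squarefree $s\le x$, the $\mu$-probability that the $x$-smooth part of $m$ equals $s$ is $\asymp1/(s\log x)$. If $s\in\mathcal V$, this event implies $m\in\mathcal V$. So the count is $O(x/v+vx\mu(\mathcal V))$. Take $v=\mu(\mathcal U)^{-r/2}$. ∎

## 3. From short words to a sign function

Let $g(A)$ be the least odd $j$ such that some product of $j$ elements of $A$ is a square, or $\infty$ if there is none. Allowing repetitions does not change $g(A)$, since they cancel in pairs.

**Lemma 5.** Let $\alpha>0$ and let $N$ be large in terms of $\alpha$. If $k$ is odd, $A\subseteq[N]$ has property $P_k$, and $|A|\ge k+\alpha N$, then $g(A)>k-4$.

*Proof.* Suppose that $j\le k-4$ distinct elements multiply to a square, with $j$ odd. Write $k-j$ as a sum of fours and sixes. Since $F_4(N),F_6(N)<\alpha N$, we can successively add disjoint sets of these sizes, each with square product. This contradicts $P_k$. ∎

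**Lemma 6.** Let $T$ be a finite set of primes, and use the norm $\|\cdot\|_{A\cup T}$. If $R\ge1$ and $g(A)>3R\cdot2^{|T|}$, then there is a sign function $f$ such that $f(a)=-1$ for every $a\in A$ with $Z(a)\le R$.

*Proof.* Work in $\mathbb Q^\times$ modulo squares, now including negative numbers. For a set $S$, let $\gamma(S)$ be the least length of a word in $S$ equal to $-1$, or $\infty$ if there is none. Then $\gamma(-A)=g(A)$.

For any $x$ we have
$$\gamma(S)\le\gamma(S\cup\{x\})+\gamma(S\cup\{-x\}).$$
Indeed, suppose the right side is finite and take two shortest words. Each uses its new letter at most once. If either omits it, the inequality is clear. Otherwise, deleting the new letters leaves words in $S$ equal to $-x$ and $x$, whose product is $-1$.

We can therefore adjoin the elements of $T$ to $-A$ one at a time, with suitable signs, losing a factor of at most $2$ each time. The resulting set $S$ has $\gamma(S)>3R$.

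If $\|n\|\le R$, there is a sign $\phi(n)$ such that $\phi(n)n$ is a word of length at most $R$ in $S$. It is unique because $\gamma(S)>2R$. Because $\gamma(S)>3R$, we have $\phi(mn)=\phi(m)\phi(n)$ whenever $m,n,mn$ all have norm at most $R$. Also $\phi(a)=-1$ for $a\in A$.

Put $f(p)=\phi(p)$ if $\|p\|\le R$, and $f(p)=1$ otherwise. If $a\in A$ and $Z(a)\le R$, multiplying the primes of $\kappa(a)$ together one at a time gives $f(a)=\phi(a)=-1$. ∎

## 4. Words of bounded length

**Lemma 7.** For each $\alpha\in(0,1)$ there is $c\in(0,1)$ such that the following holds for large $N$. If $A\subseteq[N]$ and $|A|\ge\alpha N$, then:

**(a)** There is $\mathcal D\subseteq\mathcal S$ with $\mu(\mathcal D)\ge c$ and $\|mm'\|_A\le12$ for all $m,m'\in\mathcal D$.

**(b)** There is a set $T$ of at most $1/c$ primes such that, for at least $cN$ elements $a\in A$, every prime $p\mid\kappa(a)$ has $\|p\|_{A\cup T}\le15$.

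*Proof.* Implied constants in this proof may depend on $\alpha$.

At most $\alpha N/2$ integers $n=\kappa(n)b^2\le N$ have $b>\lceil2/\alpha\rceil$. Hence $|\kappa(A)|\ge\alpha^2N/6$. Replacing $A$ by $\kappa(A)$ does not change the norms. After adjusting $\alpha$, we may therefore assume that all elements of $A$ are squarefree.

*Step 1: cofactors of the same size.* Choose $v=v(\alpha)$ so that at least $\alpha N/2$ elements $a\in A$ have $P(a)>N^{1/v}$. For $m\in\mathcal S$, let
$$\Lambda(m)=\{p>N^{1/v}:pm\in A,\ p=P(pm)\},\qquad t(m)=\lfloor\log_2m\rfloor.$$
Then $\sum_m|\Lambda(m)|\ge\alpha N/2$. If $t(m)=t$, then $\Lambda(m)$ lies in the set $\Pi_t$ of primes in $(N^{1/v},N/2^t]$. By (2), $|\Pi_t|\ll N\mu(m)$. It follows that
$$\mathcal D_0=\{m\in\mathcal S:|\Lambda(m)|\ge\alpha N\mu(m)/4\}$$
satisfies $\mu(\mathcal D_0)\gg1$. Each $m\in\mathcal D_0$ has $m\le N$ and $|\Lambda(m)|\gg|\Pi_{t(m)}|$.

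For each $t$, take a maximal family of elements $m\in\mathcal D_0$ with $t(m)=t$ whose sets $\Lambda(m)$ are pairwise disjoint. It has $O(1)$ members. For every $m\in\mathcal D_0$ with $t(m)=t$, there are a member $m'$ and a prime $p$ with $pm,pm'\in A$. Thus $\|mm'\|_A\le2$.

Assign each $m$ to such a member, and for each $t$ keep the class of largest measure. This gives $\mathcal D_1\subseteq\mathcal D_0$ with $\mu(\mathcal D_1)\gg1$ and
$$\|mm'\|_A\le4\quad\text{whenever }m,m'\in\mathcal D_1\text{ and }t(m)=t(m'). \tag{5}$$

*Step 2: cofactors of different sizes.* Given $M$, choose independent uniform divisors $m_1,m_2,m_3$, and put $m_4=\kappa(m_1m_2m_3)$. By Cauchy–Schwarz in the group of divisors of $M$, all four lie in $\mathcal D_1$ with conditional probability at least $\rho_{\mathcal D_1}(M)^4$. By (3) and Jensen's inequality, the unconditional probability is at least $\mu(\mathcal D_1)^4$.

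The *patterns* $\xi(p)=\{i:p\mid m_i\}$ are independent as $p$ varies. Each of the seven nonempty even subsets of $\{1,2,3,4\}$ has probability $1/(4p+4)$. The empty pattern has probability $(4p-3)/(4p+4)$.

By Mertens' theorem, the probability that a given nonempty even pattern occurs at no prime in $(N^\theta,N]$ is $O(\theta^{1/4})$. Fix $\theta=\theta(\alpha)>0$ small enough. Then, with probability $\gg1$, both of the following hold:

* all four $m_i$ lie in $\mathcal D_1$;
* each of the patterns $\{2,3\},\{2,4\},\{3,4\}$ occurs at a prime exceeding $N^\theta$.

On this event, $(t(m_2),t(m_3),t(m_4))$ takes $O(\log^3N)$ values. Fixing the most likely value gives a subevent $\mathcal E$ with
$$\mathbb P(\mathcal E)\gg(\log N)^{-3}. \tag{6}$$
Let $\mathcal D\subseteq\mathcal D_1$ be the set of values taken by $m_1$ on $\mathcal E$. Since $m_1=m_2m_3m_4$ modulo squares, (5) gives $\|mm'\|_A\le12$ for $m,m'\in\mathcal D$.

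We claim that, for every $m$,
$$\mathbb P(\mathcal E\cap\{m_1=m\})\ll\mu(m)(\log N)^{-3}. \tag{7}$$
Given a configuration $\xi$ in this event, let $q_1,q_2,q_3>N^\theta$ be the largest primes with patterns $\{2,3\},\{2,4\},\{3,4\}$ respectively. Reset these three patterns to the empty set, obtaining $\xi'$. The map $\xi\mapsto(\xi',q_1,q_2,q_3)$ is injective, $\xi'$ still has $m_1=m$, and
$$\mathbb P(\xi)\le\frac{\mathbb P(\xi')}{q_1q_2q_3}.$$
Given $\xi'$, the fixed values of $t(m_2),t(m_3),t(m_4)$ determine each of $q_1q_2$, $q_1q_3$, $q_2q_3$ to within a factor $2$. So each $q_i$ is confined to an interval $[z_i,3z_i]$. The primes exceeding $N^\theta$ in such an interval have reciprocal sum $O(1/\log N)$. Summing over the $q_i$ and then over $\xi'$ proves (7).

Together, (6) and (7) give $\mu(\mathcal D)\gg1$. This proves (a).

*Step 3: primes.* Put $\beta=\mu(\mathcal D)$ and
$$\mathcal D_p=\{m/p:m\in\mathcal D,\ p\mid m\},\qquad \mathcal R=\{p\le N:\mu(\mathcal D_p)<\beta^2/18\}.$$
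Let $h=h(\mathcal R)$, and let $\omega(m)$ count the prime factors of $m$ in $\mathcal R$. Under $\mu$, this variable has mean at least $2h/3$ and variance at most $h$. By Cauchy–Schwarz and (2),
$$\tfrac23\beta h-\sqrt{\beta h}\le\sum_{m\in\mathcal D}\mu(m)\omega(m)=\sum_{p\in\mathcal R}\frac{\mu(\mathcal D_p)}p\le\frac{\beta^2h}{18}.$$
This forces $\beta h\le9$, so the right side is at most $\beta/2$. Therefore $\mathcal D'=\{m\in\mathcal D:\omega(m)=0\}$ has measure at least $\beta/2$.

Take a maximal set $T_0$ of primes up to $N$, outside $\mathcal R$, whose sets $\mathcal D_p$ are pairwise disjoint. Then $|T_0|\le18/\beta^2$. For each $p\le N$ outside $\mathcal R$, there are $q\in T_0$ and $m$ with $pm,qm\in\mathcal D$. Hence $\|pq\|_A\le12$ and $\|p\|_{A\cup T_0}\le13$.

The products $pm$ with $m\in\mathcal D'$ and $p\in\Lambda(m)$ give at least $\alpha\beta N/8$ distinct elements of $A$. For any two of them, $pm$ and $p'm'$, we have $\|pp'\|_A\le1+1+12=14$. Adding one such prime $p'$ to $T_0$ gives a set $T$ satisfying (b). ∎

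**Proposition 8.** For each $\varepsilon\in(0,1)$ there is $K\ge15$ such that the following holds for large $N$. Let $A\subseteq[N]$ with $|A|\ge\varepsilon N$. Then there is a set $T$ of at most $K$ primes such that, with $\|\cdot\|=\|\cdot\|_{A\cup T}$ and $\mathcal H_0=\{p\le N:\|p\|>15\}$:

**(i)** $|A\cap W(\mathcal H_0)|\le\varepsilon N$.

**(ii)** For every $1\le x\le N$, at most $\varepsilon x$ integers $n\le x$ outside $W(\mathcal H_0)$ have $Z(n)>K$.

*Proof.* Take $c$ from Lemma 7 with $\alpha=\varepsilon$. Apply part (b) to $A$, remove the elements it provides, and repeat on the remainder as long as more than $\varepsilon N$ elements remain. There are at most $1/c$ rounds. The union $T$ of the resulting sets of primes has size at most $c^{-2}$ and satisfies (i).

For (ii), take $\mathcal D$ from Lemma 7(a), and let $J=\lceil2/c\rceil$. Let $\mathcal U$ be the increasing set of members of $\mathcal S$ that have a divisor $d$ with $\|d\|>30J$ and with no prime factor in $\mathcal H_0$.

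Suppose $M\in\mathcal U$, and build such a divisor one prime at a time. The norm starts at $0$ and changes by at most $15$ at each step. So there are divisors $d_0,\dots,d_J$ of $M$ with
$$30j\le\|d_j\|<30j+15.$$
In particular, $\|d_id_j\|>12$ for $i\ne j$. In the group of divisors of $M$, the translates of $\{m\in\mathcal D:m\mid M\}$ by $d_0,\dots,d_J$ are therefore disjoint. Hence $\rho_{\mathcal D}(M)\le1/(J+1)<c/2$.

On the other hand, (3) implies $\mathbb P(\rho_{\mathcal D}(M)\ge c/2)\ge c/2$. By (4), $\mu(\mathcal U)\le1-c/2$.

If $n\notin W(\mathcal H_0)$ and $Z(n)>(r+1)(30J+15)$, then Lemma 3 gives $r+1$ pairwise coprime divisors of $\kappa(n)$ in $\mathcal U$. By Lemma 4 there are $O(x(1-c/2)^{r/2})$ such $n\le x$. Choose $r$, and then $K$, large in terms of $\varepsilon$. ∎

**Proof of Theorem 2.** We may assume $|A|>\varepsilon N$, so that $|A|\ge k+\varepsilon N/2$. Take $K$ from Proposition 8 with parameter $\varepsilon/2$. If $k_1$ is large enough, then $N$ is large, and Lemma 5 gives $g(A)>3K\cdot2^K$. By Proposition 8, all but $\varepsilon N$ elements $a\in A$ have $Z(a)\le K$. Apply Lemma 6 with $R=K$. ∎

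## 5. Squaring the error

All implied constants in this section are absolute. We first construct the rough parts that will be attached to a prescribed smooth part.

**Lemma 9.** For large $x$ and every sign function $f$, there are $\gg x/\log x$ integers $u\le x$ such that $f(u)=1$ and $u$ is a product of four primes exceeding $x^{1/5}$.

*Proof.* For each integer $t\ge1$, let $\chi(t)$ be a value taken by $f$ on at least half the primes in $(2^{t-1},2^t]$. There are $\gg2^t/t$ such primes. Put $s=\lfloor\frac14\log_2x\rfloor$ and $H=\lfloor s/100\rfloor$.

Give every edge of the complete graph on five vertices the weight $s$. For each of its fifteen $4$-cycles, independently choose $w$ uniformly from $\{0,\dots,H\}$, and add $w,-w,w,-w$ to the successive edges of that cycle. All weights then lie in $[0.85s,1.15s]$, and the four weights at each vertex sum to $4s$.

At each vertex, multiply the values of $\chi$ at its four weights. These five signs have product $1$, since each edge occurs twice. As five is odd, at least one sign is $+1$. So some fixed vertex has sign $+1$ with probability at least $1/5$.

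Let $e_1,\dots,e_4$ be the edges at this vertex. For $i=1,2,3$, choose a $4$-cycle through $e_i$ and $e_4$. Once the other twelve variables are fixed, the weights of $e_1,e_2,e_3$ determine the variables of these three cycles. Hence each quadruple of weights at this vertex has probability at most $(H+1)^{-3}$.

It follows that there are $\gg s^3$ integer quadruples in $[0.85s,1.15s]^4$ with $\sum t_i=4s$ and $\prod\chi(t_i)=1$. Each gives $\gg2^{4s}/s^4$ ordered quadruples of primes with $p_i\in(2^{t_i-1},2^{t_i}]$ and $f(p_i)=\chi(t_i)$. Their product $u$ satisfies $u\le x$ and $f(u)=1$, and each $p_i>2^{0.85s-1}>x^{1/5}$. Each $u$ arises at most $24$ times, and $2^{4s}/s\gg x/\log x$. ∎

**Proposition 10.** There is an absolute constant $C_0\ge1$ such that the following holds for large $N$. Let $\|\cdot\|$ be a word norm, let $K\ge1$, and let $f$ be a sign function with $|A_f|\ge3N/5$. Let $E\subseteq[N]$ have size $\delta N$. Suppose that every $n\in A_f\setminus E$, and every prime factor of such an $n$, has norm at most $K$.

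Then at most $C_0\delta^2N$ integers $n\le N$ satisfy both
$$Z(n)>40000K\qquad\text{and}\qquad\|p\|\le K\ \text{ for all }p\mid\kappa(n). \tag{8}$$

It is essential that $C_0$ does not depend on $K$, and that the bound has no additive error term.

*Proof. Step 1: prescribing the smooth part.* Let
$$\mathcal X=\{m\in\mathcal S:m\le N^{1/20},\ \|m\|>6K\}.$$
We show that
$$\mu(\mathcal X)\ll\delta^{1/2}. \tag{9}$$

Let $\mathcal Q=\{q\le N^{2/3}:f(q)=-1\}$ and $h=h(\mathcal Q)$. Every element of $A_f$ has a prime factor at which $f=-1$. Thus $3/5\le h+\log(3/2)+o(1)$, and so $h\ge1/10$.

Split $\mathcal X$ into $\mathcal X_+$ and $\mathcal X_-$ according to the value of $f$. For $m\in\mathcal X_-$ put $q=1$, and for $m\in\mathcal X_+$ let $q$ range over $\mathcal Q$. In either case $N/(mq)\ge N^{1/4}$. Lemma 9 with $x=N/(mq)$, together with (2), supplies $\gg N\mu(m)/q$ integers $u$ such that
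$$n=mqu\in A_f$$
and $u$ is a product of four primes exceeding $N^{1/20}$. Every such $n$ lies in $E$, since otherwise
$$\|m\|\le\|n\|+\|q\|+\|u\|\le6K.$$

Now $m$ is the largest $N^{1/20}$-smooth divisor of $n/q$. So $n$ and $q$ determine $m$ and $u$, as in Li's coupling. Therefore $N\mu(\mathcal X_-)\ll|E|$. Similarly, if $\omega_{\mathcal Q}(n)$ counts the primes of $\mathcal Q$ dividing $n$, then
$$Nh\,\mu(\mathcal X_+)\ll\sum_{n\in E}\omega_{\mathcal Q}(n)\le\Bigl(|E|\sum_{n\le N}\omega_{\mathcal Q}(n)^2\Bigr)^{1/2}\le N\sqrt{\delta(h+h^2)}.$$
Since $h\ge1/10$, this proves (9).

*Step 2: controlling all small divisors.* Let $\mathcal U$ be the increasing set of members of $\mathcal S$ having a divisor $d\le N^{1/40}$ with $\|d\|>12K$. We show that
$$\mu(\mathcal U)\ll\delta^{1/8}. \tag{10}$$

For $v\ge1$, write $M=M_1M_2$, where $M_1$ is the product of the prime factors up to $N^{1/v}$. Mertens' estimates give
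$$\mathbb E\log M_1\ll\frac{\log N}v,\qquad \mathbb E\,\tau(M_2)=\prod_{N^{1/v}<p\le N}\Bigl(1+\frac2{p+1}\Bigr)\ll v^2.$$
Both bounds remain valid when $N^{1/v}<2$. By Markov's inequality, outside an event of probability $O(1/v)$ we have
$$M_1\le N^{1/40}\quad\text{and}\quad\tau(M_2)\le v^3.$$

Suppose these two inequalities hold and $M\in\mathcal U$, with witness $d$. For each $e\mid M_1$, both $e$ and $\kappa(ed)$ are divisors of $M$ of size at most $N^{1/20}$. Their product is $d$ modulo squares, so at least one lies in $\mathcal X$. Each divisor of $M$ arises from at most two values of $e$. Hence
$$\rho_{\mathcal X}(M)\ge\frac{\tau(M_1)}{2\tau(M)}\ge\frac1{2v^3}.$$
By (3), (4) and (9),
$$\mu(\mathcal U)\ll v^{-1}+v^3\delta^{1/2}.$$
Taking $v=\delta^{-1/8}$, or letting $v\to\infty$ if $\delta=0$, proves (10).

*Step 3: amplification.* Suppose $n$ satisfies (8), and take $d\mid\kappa(n)$ with $\|d\|>40000K$.

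We can split $d$ into at most $80$ factors, each either prime or at most $N^{1/40}$. To do so, take the primes exceeding $N^{1/80}$ singly. Group the others greedily into products in $(N^{1/80},N^{1/40}]$, with at most one smaller remainder. Since $d\le N$, fewer than $80$ factors exceed $N^{1/80}$.

Some factor has norm greater than $500K>33\cdot13K$. By (8) it is not prime, so it is at most $N^{1/40}$. By Lemma 3 it has $33$ pairwise coprime divisors of norm greater than $12K$, and these all lie in $\mathcal U$. Lemma 4 with $r=32$, together with (10), bounds the number of such $n$ by
$$O\bigl(N\mu(\mathcal U)^{16}\bigr)=O(\delta^2N).\qquad∎$$

## 6. Proof of Theorem 1

**Lemma 11.** For every sign function $f$ and every set $\mathcal P$ of primes up to $N$,
$$|A_f\setminus W(\mathcal P)|+\tfrac12|W(\mathcal P)|\le F(N), \tag{11}$$
$$|W(\mathcal P)|\ge\tfrac N4\min\bigl(h(\mathcal P),\tfrac14\bigr). \tag{12}$$

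*Proof.* Replace the values of $f$ on $\mathcal P$ by independent uniform signs. The left side of (11) is the expected number of $n\le N$ at which the new function is $-1$. This proves (11).

For (12), suppose first that $h(\mathcal P)\le1/2$. For each $p\in\mathcal P$, at least $\frac12\lfloor N/p\rfloor\ge N/(4p)$ integers $m\le N/p$ have no prime factor in $\mathcal P$. The products $pm$ are all distinct and lie in $W(\mathcal P)$, so $|W(\mathcal P)|\ge Nh(\mathcal P)/4$.

If $h(\mathcal P)>1/2$, apply this to a subset with reciprocal sum in $[1/4,1/2]$. Take $\{2\}$ or $\{3\}$ if available, and otherwise choose the subset greedily. ∎

**Constants.** Take $C_0$ from Proposition 10 and put $\varepsilon=1/(2000C_0)$. Take $K=K(\varepsilon)$ from Proposition 8 and put $R=40000(K+1)$. Choose $k_0\ge3R\cdot2^K+4$ so large that every $N\ge2k_0$ is large enough for what follows. We prove the theorem with $C=1/\varepsilon$.

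Let $\Delta=F(N)-|A|$, which is not yet known to be nonnegative. If $\Delta>\varepsilon N$, any $f$ works. So assume $\Delta\le\varepsilon N$.

The sign function that is $-1$ at exactly the primes exceeding $\sqrt N$ shows that $F(N)\ge(\log2-o(1))N$. Hence $|A|\ge2N/3\ge k+N/6$, and Lemma 5 gives $g(A)>3R\cdot2^K$.

Take $T$, the norm, and $\mathcal H_0$ from Proposition 8. Lemma 6 gives a sign function $f$ such that
$$a\in A,\quad Z(a)\le R\quad\Longrightarrow\quad f(a)=-1. \tag{13}$$
By Proposition 8, all but $2\varepsilon N$ elements of $A$ lie in $A_f\setminus W(\mathcal H_0)$. In particular,
$$|A\setminus A_f|\le2\varepsilon N,\qquad |A_f|\ge3N/5.$$

**Exceptional primes.** By (11),
$$|W(\mathcal H_0)|\le2\Delta+4\varepsilon N\le6\varepsilon N.$$
So $h(\mathcal H_0)\le24\varepsilon$ by (12). Together with Proposition 8(ii), this gives
$$\#\{n\le x:\|n\|>K\}\le25\varepsilon x\qquad(1\le x\le N). \tag{14}$$

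Put
$$\mathcal H=\{p\le N:\|p\|>K+1\}\subseteq\mathcal H_0,\qquad W=W(\mathcal H).$$
By (12), $Nh(\mathcal H)\le4|W|$. If $p\in\mathcal H$ and $pn\in A$, then $\|n\|>K$. Applying (14) with $x=N/p$ and summing over $p\in\mathcal H$ gives
$$|A\cap W|\le25\varepsilon Nh(\mathcal H)\le100\varepsilon|W|\le\tfrac14|W|. \tag{15}$$

**Gains and losses.** Define
$$B=A\setminus(A_f\cup W),\qquad D=A_f\setminus(A\cup W).$$
By (11) and (15),
$$|A|=|A\cap W|+|A_f\setminus W|-|D|+|B|\le F(N)-\tfrac14|W|-|D|+|B|.$$
Thus $|D|+\frac14|W|\le|B|+\Delta$.

Let $E$ consist of $D$ and all $n\le N$ divisible by a prime in $\mathcal H$, and write $|E|=\delta N$. Since $|B|\le2\varepsilon N$,
$$|E|\le|D|+4|W|\le16(|B|+\Delta)\le48\varepsilon N. \tag{16}$$

Every $n\in A_f\setminus E$ belongs to $A$, so it has norm at most $1$. Its prime factors lie outside $\mathcal H$, so they have norm at most $K+1$. Proposition 10 therefore applies with $K+1$ in place of $K$.

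Every $b\in B$ has $Z(b)>R$ by (13). Since $b\notin W$, every prime factor of $\kappa(b)$ has norm at most $K+1$. Proposition 10 and (16) now give
$$|B|\le C_0\delta^2N\le48C_0\varepsilon|E|\le\frac{|E|}{32}.$$
Substituting this into (16) yields $|E|\le\frac12|E|+16\Delta$. Hence $|E|\le32\Delta$. In particular, $\Delta\ge0$ and $|B|\le\Delta$.

Finally, $A\triangle A_f\subseteq B\cup E$, so
$$|A\triangle A_f|\le33\Delta\le C\bigl(F(N)-|A|\bigr).$$
Thus $|A|\le F(N)$, with equality only if $A=A_f$. Since $F_k(N)\ge F(N)$ for odd $k$, the theorem follows. ∎
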